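\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}_0}
\newcommand{\Hil}{\mathcal{H}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\ip}[2]{\langle #1|#2\rangle}

\begin{document}

\begin{center}
{\LARGE\bf The Optimal Gap above the Droplet Band\\[4pt] in the XXZ Heisenberg Chain}\\[14pt]
Claude. Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract:}
We study the ferromagnetic spin-$\frac12$ XXZ chain of length $L$ with spin-up boundary fields, in the sector with $n$ down spins. Nachtergaele and Starr showed that for large $n$ the lowest $L-n+1$ eigenvalues form a narrow band, followed by a gap of at least $1-\Delta^{-1}-O(n^{-1/4})$. We prove bounds that hold for every $\Delta>1$ and all $L>n\geq2$. The lowest $L-n+1$ eigenvalues lie in the droplet band of the infinite chain. Every other eigenvalue lies above the energy of a droplet of size $n-1$ and one magnon, both at rest. This determines the infimum of the gap over $L$ exactly, and with it the set of $(\Delta,n)$ for which the band is isolated uniformly in $L$. We also sharpen the approximation of the droplet states, locate the individual eigenvalues in the band, and prove a quantitative gap estimate for the ring.

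\medskip
\noindent{\small{\bf Keywords:} XXZ chain, droplet states, spectral gap, Bochner identity, Perron--Frobenius theorem.}

\section{Introduction}

In the Ising phase of the ferromagnetic XXZ chain, overturned spins bind together and move as a single droplet. For a finite chain this was proved by Nachtergaele and Starr \cite{NS}, asymptotically in the size of the droplet. In this paper we obtain the optimal bounds on the droplet band and on the spectrum above it, for every droplet size and throughout the Ising phase.

The Hamiltonian acts on $(\C^2)^{\otimes L}$ and is given by
\begin{equation}\label{ham}
H_L^\beta=\sum_{x=1}^{L-1}\Big(\tfrac14-S^3_xS^3_{x+1}-\Delta^{-1}\big(S^1_xS^1_{x+1}+S^2_xS^2_{x+1}\big)\Big)+\beta(N_1+N_L),
\end{equation}
where $S^i_x$ are the spin-$\frac12$ matrices and $N_x=\frac12-S^3_x$. We write $\Delta=(q+q^{-1})/2$ with $0<q<1$, and set
\[
t=\frac1{2\Delta},\qquad \alpha=\sqrt{1-\Delta^{-2}}=t(q^{-1}-q),\qquad \gamma=1-\Delta^{-1},\qquad \gamma_L=1-\Delta^{-1}\cos\frac\pi L .
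\]
Here $\gamma_L$ is the gap of the chain with kink boundary fields, computed by Koma and Nachtergaele \cite{KN}. The droplet Hamiltonian of \cite{NS} is $H^{++}_{[1,L]}=H_L^{\alpha/2}-\alpha/2$, and the constant $A(\Delta)$ of that paper is $\alpha/2$. We always restrict $H^\beta_L$ to the invariant subspace $\Hil_{L,n}$ with $n$ down spins. Its eigenvalues there, counted with multiplicity, are $\lambda_{L,n}(1)\leq\lambda_{L,n}(2)\leq\cdots$.

In this normalization, Theorem 1.2 of \cite{NS} states that for $\beta=\alpha/2$, uniformly in $L$,
\begin{equation}\label{old}
\lambda_{L,n}(k)=\alpha+O(q^n)\quad(k\leq L-n+1),\qquad
\lambda_{L,n}(L-n+2)\geq\alpha+\gamma-O(n^{-1/4}).
\end{equation}
It also approximates the corresponding spectral projection to within $O(q^{n/2})$.

Later work gave exact information about the infinite chain. There a droplet of size $n$ produces the band $[E_n^-,E_n^+]$, where
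\begin{equation}\label{band}
E_n^-=\alpha\,\frac{1-q^n}{1+q^n},\qquad E_n^+=\alpha\,\frac{1+q^n}{1-q^n};
\end{equation}
see Nachtergaele, Spitzer and Starr \cite{NSS} and Fischbacher and Stolz \cite{FS}. Note that $E_1^-=\gamma$. In \cite{NSS} it is shown that $E_n^-$ is the limit of the finite-volume ground state energies for several boundary conditions. In \cite{FS} it is shown that the band is isolated for all $n\geq2$ if $\Delta>2$. The infinite chain can also be diagonalized by a Plancherel formula \cite{BG,BCPS}, which has no direct counterpart on an interval.

For finite systems, Kennedy \cite{Ken} constructed the droplet band of the ring when $\Delta$ is large. On an interval with $2\beta\geq\gamma$, the Hamiltonian is bounded below by $\gamma$ times the number of clusters of down spins. This inequality is used in \cite{EKS,BW,FS2}, and it gives $\lambda_{L,n}(L-n+2)\geq2\gamma$. For $\Delta\leq5/3$ this bound does not exceed $\alpha$, so it yields no gap. To our knowledge, it and \eqref{old} are the best earlier lower bounds on $\lambda_{L,n}(L-n+2)$.

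\subsection{Main Result}

The cheapest way to break a droplet should be to detach one magnon. We therefore define, for $L>n\geq2$,
\[
\theta_n=E_{n-1}^-+\gamma,\qquad \theta_{L,n}=E_{n-1}^-+\gamma_{L-1}>\theta_n .
\]

\begin{theorem}\label{main}
Let $\Delta>1$ and $L>n\geq2$.

a) If $E_n^-\leq2\beta\leq E_n^+$, then
\[
\lambda_{L,n}(1),\dots,\lambda_{L,n}(L-n+1)\in[E_n^-,E_n^+].
\]

b) If $2\beta\geq E_n^-$, then
\[
\lambda_{L,n}(L-n+2)\geq\theta_{L,n}=\alpha\,\frac{1-q^{n-1}}{1+q^{n-1}}+1-\frac1\Delta\cos\frac{\pi}{L-1}.
\]

c) If $E_n^-\leq2\beta\leq E_n^+$, then, as $L\to\infty$,
\[
\lambda_{L,n}(1)\to E_n^-,\qquad \lambda_{L,n}(L-n+1)\to\min(E_n^+,\theta_n),\qquad \lambda_{L,n}(L-n+2)\to\theta_n .
\]
\end{theorem}

The value $\beta=\alpha/2$ satisfies the hypotheses for every $n$. Part (b) replaces the error $O(n^{-1/4})$ in \eqref{old} by
\[
\frac{2\alpha q^{n-1}}{1+q^{n-1}},
\]
and by part (c) no smaller error is valid for all $L$. The three parts together give
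\begin{equation}\label{exactgap}
\inf_{L>n}\big(\lambda_{L,n}(L-n+2)-\lambda_{L,n}(L-n+1)\big)=\max(0,\theta_n-E_n^+).
\end{equation}
Hence the band is isolated uniformly in $L$ if and only if
\[
\frac{1-q}{1+q}>\frac{2q^{n-1}(1+q)}{(1+q^{n-1})(1-q^n)} .
\]
For $n=2$ this is the condition $\Delta>2$ found in \cite{FS} for the infinite chain. The $L$-dependence in (b) is exact to first order in $\Delta^{-1}$ when $n\geq3$; see the end of Section \ref{sec:rest}. The range of $\beta$ in (a) is the largest one compatible with the case $L=n$, where the only eigenvalue is $2\beta$.

Next we describe the states. If the down spins are at $x_1<\dots<x_n$, their \emph{gaps} are
\[
g_0=x_1-1,\qquad g_j=x_{j+1}-x_j-1\quad(1\leq j\leq n-1),\qquad g_n=L-x_n .
\]
For $z\in\C^{n+1}$, let $z^g$ denote the wave function $\prod_{j=0}^nz_j^{g_j}$, with $0^0=1$. Put
\[
u_j=\frac{q^j-q^{2n-j}}{1-q^{2n}},\qquad v_j=u_{n-j},\qquad
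\D_{L,n}=\operatorname{span}\{(su+s'v)^g:s,s'\in\C\}\subset\Hil_{L,n}.
\]
The space $\D_{L,n}$ is spanned by the restrictions to $[1,L]$ of the Bethe bound states of the infinite chain. We will see that its dimension is $L-n+1$. We write $E_n^\pm=\bar E_n\pm2\kappa_n$, so that
\[
\bar E_n=\alpha\,\frac{1+q^{2n}}{1-q^{2n}},\qquad \kappa_n=\frac{\alpha q^n}{1-q^{2n}} .
\]

\begin{theorem}\label{states}
Let $L>n\geq2$ and $E_n^-\leq2\beta\leq E_n^+$, and suppose that $\rho=\theta_{L,n}-E_n^+>0$. Let $P=\Proj(\D_{L,n})$, and let $P'$ be the spectral projection of $H_L^\beta$ for its lowest $L-n+1$ eigenvalues. Then

a) $\|(H_L^\beta-\bar E_n)P\|\leq2\kappa_n$;

b) $H_L^\beta\geq E_n^-+\rho\,(1-P)$;

c) $\|P-P'\|\leq2\kappa_n/(\rho+2\kappa_n)$.
\end{theorem}

Since $\rho\geq\gamma-O(q^n)$, the error in (c) is $O(q^n)$. This is the square of the error obtained in \cite{NS} with products of a kink and an antikink. The improved accuracy lets us resolve the band itself.

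\begin{theorem}\label{fine}
Let $\beta=\alpha/2$ and $h=L-n\geq1$. Let $\nu_1\leq\dots\leq\nu_{h+1}$ be the eigenvalues of the symmetric tridiagonal matrix $J$, indexed by $0,\dots,h$, with zero diagonal and
\[
J_{r-1,r}=-\sqrt{(1-q^{2r})(1-q^{2(h+1-r)})}\qquad(1\leq r\leq h).
\]
There are $C$ and $n_0$, depending only on $q$, such that for $n\geq n_0$ and $1\leq k\leq h+1$,
\[
\big|\lambda_{L,n}(k)-\alpha-\alpha q^n\nu_k\big|\leq Cnq^{2n}.
\]
\end{theorem}

The paper is organized as follows. Section \ref{sec:gaps} rewrites the Hamiltonian as a quadratic expression in the operators that shift the gaps. This is the familiar passage from exclusion to zero-range dynamics \cite{EH}, and the operators are those of the phase model \cite{BIK}. Section \ref{sec:eval} identifies $\D_{L,n}$ as the common kernel of $n-1$ second differences and proves Theorem \ref{main}(a).

Section \ref{sec:super} contains the main estimate. It bounds the operator that governs these second differences by means of an explicit positive supersolution. Section \ref{sec:rest} inserts this bound in a Bochner-type identity. The result is that each additional site creates at most one additional eigenvalue below $\theta_{L,n}$.

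Bochner identities for particle systems were developed in \cite{BCDP}. Positive weights on gradients are an established tool for birth and death chains; see \cite{CJ}. Perron--Frobenius arguments were applied to Bethe states in \cite{NSS}. These works estimate a ground state energy or the first gap. Here we combine the ideas to count a number of eigenvalues that grows with $L$.

Section \ref{sec:ring} treats the infinite chain and the ring. Our estimate for the ring has an error $O(L^{-2})$, which we do not claim to be optimal. Theorem \ref{fine} is proved in the appendix.

\section{The Hamiltonian in gap variables}\label{sec:gaps}

Fix $n\geq2$, and put $h=L-n$ and $I=\{1,\dots,n-1\}$. The gaps identify $\Hil_{L,n}$ with the functions on $\{g\in\N^{n+1}:\sum_jg_j=h\}$. Thus $\bigoplus_{L\geq n}\Hil_{L,n}=\ell^2(\N^{n+1})$, and we write $H=\bigoplus_LH_L^\beta$. Let $e_0,\dots,e_n$ be the unit vectors and define
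\[
(a_j\psi)(g)=\psi(g+e_j)\qquad(0\leq j\leq n).
\]
The operator $a_j$ maps $\Hil_{L,n}$ to $\Hil_{L-1,n}$. Let $p_j$ be multiplication by the indicator of $\{g_j\geq1\}$, and let $\bar p_j=1-p_j$. The $a_j$ commute with each other, and
\begin{equation}\label{ccr}
a_ja_j^*=1,\qquad a_j^*a_j=p_j,\qquad a_ja_i^*=a_i^*a_j\quad(i\neq j).
\end{equation}

Each domain wall contributes $\frac12$ to the diagonal of \eqref{ham}, and the number of domain walls is $p_0+p_n+2\sum_{j\in I}p_j$. Also $N_1=\bar p_0$ and $N_L=\bar p_n$. A hop of the $j$th down spin has amplitude $-t$ and moves one unit between $g_{j-1}$ and $g_j$. Therefore
\begin{equation}\label{quad}
H=2\beta+\sum_{i,j=0}^nM_{ij}\,a_i^*a_j ,
\end{equation}
where $M$ is the symmetric tridiagonal matrix with
\[
M_{00}=M_{nn}=\tfrac12-\beta,\qquad M_{jj}=1\quad(j\in I),\qquad M_{j-1,j}=-t .
\]
We have $a_jz^g=z_jz^g$. If no $z_j$ vanishes, then also $a_j^*z^g=z_j^{-1}p_jz^g$, and so
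\begin{equation}\label{prod}
Hz^g=\Big(2\beta+\sum_{j=0}^n\frac{(Mz)_j}{z_j}\,p_j\Big)z^g .
\end{equation}

Call a sequence $f$ \emph{harmonic} if $t(f_{j-1}+f_{j+1})=f_j$. The harmonic sequences are the linear combinations of $q^j$ and $q^{-j}$. In particular $u$ and $v$ are harmonic, with $u_0=v_n=1$ and $u_n=v_0=0$.

Let $M_I$ be the $I\times I$ block of $M$. It satisfies $M_I\geq\gamma$, so $G=M_I^{-1}$ is positive definite.

\begin{lemma}\label{schur}
We have $M_{il}=\sum_{j,k\in I}M_{ij}G_{jk}M_{kl}+S_{il}$, where the only possibly nonzero entries of $S$ are
\[
S_{00}=S_{nn}=\tfrac12\bar E_n-\beta,\qquad S_{0n}=S_{n0}=-\kappa_n .
\]
\end{lemma}

\begin{proof}
Define $S$ by the first formula. Its rows and columns with index in $I$ vanish, so $Su$ is its column $0$. Since $(Mu)_k=0$ for $k\in I$, we have $Su=Mu$. Thus $S_{00}=\frac12-\beta-tu_1$ and $S_{n0}=-tu_{n-1}$. Using $\frac12=\frac t2(q+q^{-1})$, we find $\frac12-tu_1=\frac12\bar E_n$ and $tu_{n-1}=\kappa_n$. Column $n$ follows by reflection.
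\end{proof}

Define $y_j=\sum_{k=0}^nM_{jk}a_k$ for $0\leq j\leq n$.

\begin{lemma}\label{comm}
For $0\leq j\leq n$, we have $a_jH=Ha_j+\bar p_jy_j$.
\end{lemma}

\begin{proof}
By \eqref{ccr}, $a_j$ commutes with $a_i^*a_k$ when $i\neq j$. For $i=j$ we have $a_ja_j^*a_k-a_j^*a_ka_j=(1-p_j)a_k$. Now use \eqref{quad}.
\end{proof}

\section{Evaluation of $H_L^\beta$ on droplet states}\label{sec:eval}

For $j\in I$, the operator $y_j=a_j-t(a_{j-1}+a_{j+1})$ is a second difference and does not depend on $\beta$. Put
\[
B=\sum_{j,k\in I}G_{jk}\,y_j^*y_k\geq0,\qquad \nabla_\pm=a_0\pm a_n .
\]
By Lemma \ref{schur},
\begin{align}
H&=2\beta+B+(\tfrac12\bar E_n-\beta)(p_0+p_n)-\kappa_n(a_0^*a_n+a_n^*a_0)\label{split}\\
&=E_n^-+B+\kappa_n\nabla_-^*\nabla_-+(\beta-\tfrac12E_n^-)(\bar p_0+\bar p_n)\label{lower}\\
&=E_n^++B-\kappa_n\nabla_+^*\nabla_+-(\tfrac12E_n^+-\beta)(\bar p_0+\bar p_n).\notag
\end{align}
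Consequently
\begin{equation}\label{sandwich}
E_n^-+B\leq H\leq E_n^++B\qquad\text{if }E_n^-\leq2\beta\leq E_n^+ .
\end{equation}

Call a configuration \emph{compact} if $g_j=0$ for all $j\in I$. There are $h+1$ compact configurations.

\begin{lemma}\label{kernel}
The kernel of $B$ in $\Hil_{L,n}$ is $\D_{L,n}$, and it has dimension $h+1$. The common kernel of $B$ and $\nabla_-$ in $\Hil_{L,n}$ has dimension one.
\end{lemma}

\begin{proof}
Since $G>0$, we have $B\psi=0$ if and only if $y_j\psi=0$ for all $j\in I$. This says that $j\mapsto\psi(g+e_j)$ is harmonic for each $g$, that is,
\begin{equation}\label{harm}
\psi(g+e_j)=u_j\,\psi(g+e_0)+v_j\,\psi(g+e_n).
\end{equation}
By induction on $\sum_{j\in I}g_j$, a solution is determined by its values on the compact configurations. So the kernel has dimension at most $h+1$.

Each function $(su+s'v)^g$ solves \eqref{harm}, and on the compact configurations it equals $s^{g_0}(s')^{g_n}$. These restrictions span a space of dimension $h+1$, which proves the first assertion. If also $\nabla_-\psi=0$, then $\psi$ is constant on the compact configurations. Hence $\psi$ is a multiple of $(u+v)^g$, and this function does lie in both kernels.
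\end{proof}

Theorem \ref{main}(a) follows from \eqref{sandwich}, Lemma \ref{kernel} and the min-max principle.

\section{Existence of a positive supersolution}\label{sec:super}

We now work on $\C^I\otimes\Hil_{L-1,n}$. Its elements are families $\phi=(\phi_j)_{j\in I}$, such as $(y_j\psi)_{j\in I}$ with $\psi\in\Hil_{L,n}$. Define $(\Pi\phi)_j=\bar p_j\phi_j$.

\begin{proposition}\label{key}
If $L>n\geq2$ and $2\beta\geq E_{n-1}^-$, then
\[
Q:=G\otimes(H_{L-1}^\beta-\theta_{L,n})+\Pi\geq0 .
\]
\end{proposition}

\begin{proof}
Write $\theta=\theta_{L,n}$ and $T=(M_I\otimes1)Q$. Explicitly,
\begin{equation}\label{T}
(T\phi)_j=(H-\theta)\phi_j+\bar p_j\phi_j-t\,\bar p_{j-1}\phi_{j-1}-t\,\bar p_{j+1}\phi_{j+1},
\end{equation}
where terms with an index outside $I$ are omitted. The matrix $T$ is similar to the real symmetric matrix $(M_I^{1/2}\otimes1)Q(M_I^{1/2}\otimes1)$. So it suffices to show that its eigenvalues, which are real, are nonnegative.

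We will construct $\Phi$ with strictly positive entries such that $T\Phi$ has nonnegative entries. This is enough, because the off-diagonal entries of $T$ are nonpositive. Indeed, let $T\phi=\lambda\phi$ with $\phi$ real and nonzero. Rescale $\phi$ so that $\phi\leq\Phi$ entrywise, with equality at some entry. At that entry, $\lambda\Phi=T\phi\geq T\Phi\geq0$.

\medskip\noindent\emph{Step 1: a droplet of size $n-1$ with a magnon inserted.}
For $l\in\Z$, put
\[
w_l=q^l+q^{n-1-l},\qquad \zeta=e^{i\pi/(L-1)},\qquad d_l=\zeta w_l-w_{l-1}.
\]
Both $w$ and $d$ are harmonic. Since $L\geq3$, the number $\zeta$ is not real, so $d_l\neq0$. We have
\[
\frac12-t\,\frac{w_1}{w_0}=\frac12-t\,\frac{w_{n-2}}{w_{n-1}}=\frac t2\,\frac{(q^{-1}-q)(1-q^{n-1})}{1+q^{n-1}}=\frac12E_{n-1}^- .
\]
Let $\sigma=\beta-\frac12E_{n-1}^-\geq0$, and let $M'$ be obtained from $M$ by adding $\sigma$ to $M_{00}$ and $M_{nn}$. By the last display, rows $0,\dots,n-1$ of $M'$ annihilate $(w_l)_{l=0}^n$. Likewise, rows $1,\dots,n$ annihilate $(w_{l-1})_{l=0}^n$.

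For $1\leq m\leq n$, define $z^{(m)}\in\C^{n+1}$ and $Z_m\in\Hil_{L-1,n}$ by
\[
z^{(m)}_l=\begin{cases}\zeta w_l,&l<m,\\ w_{l-1},&l\geq m,\end{cases}\qquad\qquad Z_m(g)=(z^{(m)})^g .
\]
Only entries $m-1$ and $m$ of $M'z^{(m)}$ can be nonzero. They are
\begin{align*}
(M'z^{(m)})_{m-1}&=-t(w_{m-1}-\zeta w_m)=t\,d_m,\\
(M'z^{(m)})_m&=-t(\zeta w_{m-1}-w_{m-2})=-t\,d_{m-1}.
\end{align*}
Since $w$ is harmonic,
\[
\frac{t\,d_m}{z^{(m)}_{m-1}}-\frac{t\,d_{m-1}}{z^{(m)}_m}=t\,\frac{w_m+w_{m-2}}{w_{m-1}}-t(\zeta+\zeta^{-1})=\gamma_{L-1}.
\]
Now apply \eqref{prod} with $p_l=1-\bar p_l$. The constant term is $2\beta-2\sigma+\gamma_{L-1}=\theta$. With the abbreviation $R=H-\theta-\sigma(\bar p_0+\bar p_n)$, we obtain
\begin{equation}\label{RZ}
RZ_m=\frac t{w_{m-1}}\big(d_{m-1}\,\bar p_m-\zeta^{-1}d_m\,\bar p_{m-1}\big)Z_m .
\end{equation}

\medskip\noindent\emph{Step 2: definition and positivity of $\Phi$.}
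For $j\in I$, put
\begin{equation}\label{F}
F_j=\frac{\zeta^j}{d_j}\big(\zeta w_jZ_{j+1}-w_{j-1}Z_j\big),\qquad \Phi_j=\operatorname{Im}F_j .
\end{equation}
The vectors $z^{(j+1)}$ and $z^{(j)}$ differ only in entry $j$, where they equal $\zeta w_j$ and $w_{j-1}$. Summing a geometric series gives
\begin{equation}\label{Fsum}
F_j(g)=\prod_{l<j}w_l^{g_l}\,\prod_{l>j}w_{l-1}^{g_l}\;\sum_{r=0}^{g_j}\zeta^{x_j+r}\,w_j^{r}\,w_{j-1}^{g_j-r},
\end{equation}
where $x_j=j+g_0+\dots+g_{j-1}$ is the position of the $j$th down spin. The chain has $L-1$ sites, so
\[
1\leq x_j+r\leq x_{j+1}-1\leq L-2 .
\]
Thus every term in \eqref{Fsum} has positive imaginary part, and $\Phi_j(g)>0$.

\medskip\noindent\emph{Step 3: computation of $T\Phi$.}
From \eqref{RZ} and \eqref{F},
\[
RF_j=\frac{t\,\zeta^j}{d_j}\Big(\zeta d_j\,\bar p_{j+1}Z_{j+1}-d_{j+1}\,\bar p_jZ_{j+1}-d_{j-1}\,\bar p_jZ_j+\zeta^{-1}d_j\,\bar p_{j-1}Z_j\Big).
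\]
For every $k\in I$, the functions $Z_k$ and $Z_{k+1}$ agree on $\{g_k=0\}$, so
\begin{equation}\label{contact}
\bar p_kF_k=\zeta^k\,\bar p_kZ_k=\zeta^k\,\bar p_kZ_{k+1}.
\end{equation}
Using this with $k=j$, together with $t(d_{j-1}+d_{j+1})=d_j$, we get
\[
RF_j=-\bar p_jF_j+t\,\zeta^{j+1}\bar p_{j+1}Z_{j+1}+t\,\zeta^{j-1}\bar p_{j-1}Z_j .
\]
By \eqref{contact}, the last two terms equal $t\,\bar p_{j+1}F_{j+1}$ and $t\,\bar p_{j-1}F_{j-1}$ whenever the index lies in $I$. Comparing with \eqref{T}, we conclude that
\[
(TF)_j=\sigma(\bar p_0+\bar p_n)F_j+\delta_{j,1}\,t\,\bar p_0Z_1+\delta_{j,n-1}\,t\,\zeta^n\bar p_nZ_n .
\]
The function $Z_1$ is real on $\{g_0=0\}$. On $\{g_n=0\}$ we have $g_0+\dots+g_{n-1}=L-1-n$, so there $\zeta^nZ_n$ is a real multiple of $\zeta^{L-1}=-1$. Since $T$ is a real matrix, taking imaginary parts gives
\[
(T\Phi)_j=\sigma(\bar p_0+\bar p_n)\Phi_j\geq0 .\qedhere
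\]
\end{proof}

\section{Remainder of the proof}\label{sec:rest}

\begin{proof}[Proof of Theorem \ref{main}(b)]
The eigenvalues are nondecreasing in $\beta$, so we may assume $2\beta=E_n^-$. Then Proposition \ref{key} applies, because $E_n^->E_{n-1}^-$. For this $\beta$ the matrix $S$ of Lemma \ref{schur} has rank one:
\[
S=\kappa_n(e_0-e_n)(e_0-e_n)^{\mathsf T}.
\]
Write $\theta=\theta_{L,n}$ and $Y\psi=(y_j\psi)_{j\in I}$. By \eqref{quad}, Lemma \ref{comm} and Lemma \ref{schur}, we have on $\Hil_{L,n}$
\begin{align*}
(H-E_n^-)(H-\theta)&=\sum_{i,j=0}^nM_{ij}\,a_i^*a_j(H-\theta)\\
&=\sum_{i,j=0}^nM_{ij}\,a_i^*(H-\theta)a_j+\sum_{j=0}^ny_j^*\bar p_jy_j\\
&=Y^*QY+\kappa_n\nabla_-^*(H-\theta)\nabla_-+y_0^*\bar p_0y_0+y_n^*\bar p_ny_n .
\end{align*}
Proposition \ref{key} now gives
\begin{equation}\label{bochner}
(H_L^\beta-E_n^-)(H_L^\beta-\theta)\geq\kappa_n\,\nabla_-^*\,(H_{L-1}^\beta-\theta)\,\nabla_- .
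\end{equation}

Let $\mathcal N_L(E)$ be the number of eigenvalues of $H_L^\beta$ strictly below $E$. Let $\mathcal V\subset\Hil_{L,n}$ be spanned by the eigenvectors with eigenvalue in the open interval $(E_n^-,\theta)$. The left side of \eqref{bochner} is negative definite on $\mathcal V$. Hence $\nabla_-$ is injective on $\mathcal V$, and $H_{L-1}^\beta-\theta$ is negative definite on $\nabla_-\mathcal V$. It follows that $\dim\mathcal V\leq\mathcal N_{L-1}(\theta)$.

By \eqref{lower} and Lemma \ref{kernel}, $E_n^-$ is the lowest eigenvalue of $H_L^\beta$ and is simple. Therefore
\[
\mathcal N_L(\theta_{L,n})\leq1+\mathcal N_{L-1}(\theta_{L,n}).
\]
The space $\Hil_{n,n}$ is one-dimensional, and $\theta_{L,n}$ decreases with $L$. Induction on $L$ gives $\mathcal N_L(\theta_{L,n})\leq L-n+1$, as claimed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(c)]
For $m\geq1$, the interval $[E_m^-,E_m^+]$ lies in the spectrum of the infinite-chain Hamiltonian $H_\Z$ with $m$ down spins. This is elementary for $m=1$. For $m\geq2$ see \cite{NSS,FS} or Proposition \ref{infinite} below, whose proof does not use part (c). So each $E$ in this interval has finitely supported approximate eigenvectors. On vectors whose down spins lie in $[2,L-1]$, the operators $H_\Z$ and $H_L^\beta$ agree. Taking $m=n$, we see that
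\begin{equation}\label{weyl}
\operatorname{dist}\big(E,\operatorname{spec}H_L^\beta\big)\to0\quad(L\to\infty)\qquad\text{for all }E\in[E_n^-,E_n^+].
\end{equation}
With part (a), this gives $\lambda_{L,n}(1)\to E_n^-$.

Fix $\epsilon>0$. Choose $b$ and unit vectors $\psi',\psi''$ with $n-1$ down spins and one down spin, all located in $[2,b-1]$, whose energies are at most $E_{n-1}^-+\epsilon$ and $\gamma+\epsilon$. Divide the chain into $\lfloor L/b\rfloor$ blocks of length $b$ and a remainder. Place $\psi'$ in one block and $\psi''$ in a later one, with all other spins up. This yields $\binom{\lfloor L/b\rfloor}2$ orthonormal vectors of energy at most $\theta_n+2\epsilon$, and $H_L^\beta$ has no matrix elements between them. For large $L$ there are more than $L$ of these vectors. With part (b), this gives $\lambda_{L,n}(L-n+2)\to\theta_n$.

It follows that $\limsup_L\lambda_{L,n}(L-n+1)\leq\min(E_n^+,\theta_n)$. For the reverse bound, write $q=e^{-\eta}$. Then $E_m^-=\alpha\tanh(m\eta/2)$ is strictly subadditive in $m$, so $E_n^-<\theta_n$. Take any $E$ with $E_n^-\leq E<\min(E_n^+,\theta_n)$. By \eqref{weyl} there are eigenvalues converging to $E$. By part (b) they are eventually among the lowest $L-n+1$. Hence $\liminf_L\lambda_{L,n}(L-n+1)\geq E$.
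\end{proof}

\begin{proof}[Proof of Theorem \ref{states}]
Put $V=H_L^\beta-\bar E_n-B$. By \eqref{sandwich}, $\|V\|\leq2\kappa_n$. Since $BP=0$, we have $(H_L^\beta-\bar E_n)P=VP$, which gives (a).

Next, $B\geq H_L^\beta-E_n^+$. By Theorem \ref{main}(b), the $(h+2)$nd eigenvalue of $B$ is at least $\rho$. Lemma \ref{kernel} then shows that $B\geq\rho(1-P)$, and (b) follows from \eqref{sandwich}.

Finally, $H_L^\beta-\bar E_n\geq\rho+2\kappa_n$ on the range of $1-P'$. Therefore
\[
(\rho+2\kappa_n)\,\|(1-P')P\|\leq\|(H_L^\beta-\bar E_n)(1-P')P\|=\|(1-P')VP\|\leq2\kappa_n .
\]
Since $P$ and $P'$ have the same rank, $\|P-P'\|=\|(1-P')P\|$. This gives (c).
\end{proof}

\noindent{\bf Remark:} Fix $L>n\geq3$, take $\beta=\alpha/2$, and let $\Delta\to\infty$. Then $H_L^\beta=W-t\mathcal A+O(t^2)$, where $W$ counts the clusters of down spins and $\mathcal A$ is the adjacency matrix of the hops. Among the configurations with $W=2$ there is a path with $L-2$ vertices. It starts with $g_1=h$, moves the first down spin to the right until $g_1=1$, and then moves that hole through the gaps $2,\dots,n-1$. First-order perturbation theory bounds $\lambda_{L,n}(L-n+2)$ above by $2-2t\cos\frac\pi{L-1}+O(t^2)$. As $E_{n-1}^-=1-O(t^2)$, we get
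\[
\lambda_{L,n}(L-n+2)=\theta_{L,n}+O(\Delta^{-2}).
\]

\section{Results for the Infinite Chain and the Ring}\label{sec:ring}

\subsection{The Infinite Chain}

We describe $n\geq2$ down spins on $\Z$ by $g_0=x_1-1\in\Z$ and $(g_j)_{j\in I}\in\N^I$. Let $a_0$ be the bilateral shift in $g_0$, and let $a_n=1$. Then \eqref{quad}, \eqref{split} and Lemma \ref{comm} hold for $H_\Z$, for any $\beta$, with $p_0=p_n=1$. The Fourier transform in $g_0$ replaces $a_0$ by $e^{iK}$ and produces operators $H_\Z(K)$ on $\ell^2(\N^I)$.

The next statement is the one predicted by the Plancherel formula \cite{BG,BCPS}, and we do not claim it as new. We need it for the ring, so we include a direct proof.

\begin{proposition}\label{infinite}
For every $K$, the operator $H_\Z(K)$ has the simple eigenvalue $E_n(K)=\bar E_n-2\kappa_n\cos K$. On the orthogonal complement of the eigenvector, $H_\Z(K)\geq\theta_n$.
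\end{proposition}

\begin{proof}
By \eqref{split}, $H_\Z(K)=E_n(K)+B$. As in Lemma \ref{kernel}, $B\psi=0$ if and only if $a_j\psi=z_j\psi$ for all $j\in I$, where $z=e^{iK}u+v$. So the kernel of $B$ is spanned by $\prod_{j\in I}z_j^{g_j}$. This function is square summable, because
\[
|z_j|\leq u_j+v_j=\frac{q^j+q^{n-j}}{1+q^n}<1\qquad(j\in I).
\]

Any finitely supported family $(\phi_j)_{j\in I}$ can be translated into the interior of a long finite chain. Since $\theta_{L,n}>\theta_n$, Proposition \ref{key} implies $G\otimes(H_\Z-\theta_n)+\Pi\geq0$. The fibers are norm continuous in $K$, so this inequality holds in each fiber. By Lemma \ref{comm},
\[
y_kH_\Z=H_\Z y_k+\sum_{l\in I}M_{kl}\,\bar p_ly_l\qquad(k\in I).
\]
Hence
\[
\big(H_\Z(K)-E_n(K)\big)\big(H_\Z(K)-\theta_n\big)=Y^*\big(G\otimes(H_\Z(K)-\theta_n)+\Pi\big)Y\geq0 .
\]
Since $H_\Z(K)\geq E_n(K)$, the spectral theorem completes the proof.
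\end{proof}

\subsection{The Ring}

Let $H_{\Z/L}$ be the Hamiltonian \eqref{ham} with $\beta=0$ and an additional bond between $L$ and $1$. Let $\lambda_{\Z/L,n}(k)$ be its ordered eigenvalues on $\Hil_{L,n}$. By spin-flip symmetry we may assume $n\leq L/2$. Theorem 6.1 of \cite{NS} states that $\liminf\lambda_{\Z/L,n}(L+1)\geq\alpha+\gamma$ as $n\to\infty$. We obtain an explicit bound for every $n$.

\begin{theorem}\label{ring}
For $\Delta>1$ and $2\leq n\leq L/2$,
\[
\lambda_{\Z/L,n}(L+1)\geq\theta_n-\frac4{\Delta\gamma^2(L-n)^2}.
\]
\end{theorem}

\begin{proof}
We have $H_{\Z/L}=W-t\mathcal A$, where $W\geq1$ is the number of clusters and $\mathcal A$ is the adjacency matrix of the hops. A configuration $X$ has $2W(X)$ neighbors, so $H_{\Z/L}\geq\gamma W$. Below, sums over $X\sim X'$ run over ordered pairs of neighbors. We may assume $\lambda_{\Z/L,n}(L+1)\leq\theta_n$. Let $\psi$ be a unit vector in the span of the first $L+1$ eigenvectors.

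We first bound $\|W\psi\|$. For a real function $f$, the IMS localization formula reads
\[
\ip{f\psi}{H_{\Z/L}f\psi}=\operatorname{Re}\ip{f^2\psi}{H_{\Z/L}\psi}+\frac t2\sum_{X\sim X'}\big(f(X)-f(X')\big)^2\,\overline{\psi(X)}\psi(X').
\]
Take $f=\sqrt W$. A hop changes $W$ by at most one, so
\[
\big(f(X)-f(X')\big)^2\leq\frac1{4f(X)f(X')} .
\]
By the Cauchy--Schwarz inequality, $\gamma\|W\psi\|^2\leq\theta_n\|W\psi\|+t/4$. Since $\|W\psi\|\geq1$ and $\theta_n<2-2t$, we get
\begin{equation}\label{Wbound}
\|W\psi\|\leq2/\gamma .
\end{equation}

Next we cut the ring open. Let $\tilde H$ be the infinite-chain Hamiltonian with $g_0$ taken modulo $L$. It is the direct sum of the $L$ operators $H_\Z(K)$ with $e^{iKL}=1$. By Proposition \ref{infinite}, $\tilde H\geq\theta_n$ on a subspace of codimension $L$.

A point of $(\Z/L)\times\N^I$ with $\sum_{j\in I}g_j\leq h$ is the same as a ring configuration $X$ together with a choice of one of its $n$ gaps. The chosen gap is the one between $x_n$ and $x_1+L$. Let $\ell=\ell(X)$ be the vector of the $n$ gap lengths of $X$, and let $|\ell|$ be its Euclidean norm. At the point that corresponds to $X$ and its $j$th gap, set
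\[
U\psi=\frac{\ell_j}{|\ell|}\,\psi(X).
\]
At all other points set $U\psi=0$. Then $U$ is an isometry, and on the support of $U\psi$ the diagonal of $\tilde H$ equals $W(X)$.

A hop $X\sim X'$ matches the gaps of $X$ with those of $X'$, and the matched vectors satisfy $|\ell-\ell'|^2=2$. Therefore
\[
0\leq1-\frac{\ell\cdot\ell'}{|\ell||\ell'|}\leq\frac1{|\ell||\ell'|}.
\]
Also $h^2\leq W|\ell|^2$, because $\ell$ has $W$ nonzero entries with sum $h$. It follows that
\begin{align*}
\ip{U\psi}{\tilde HU\psi}-\ip\psi{H_{\Z/L}\psi}&=t\sum_{X\sim X'}\Big(1-\frac{\ell\cdot\ell'}{|\ell||\ell'|}\Big)\overline{\psi(X)}\psi(X')\\
&\leq t\sum_X\frac{2W(X)}{|\ell(X)|^2}\,|\psi(X)|^2\leq\frac{\|W\psi\|^2}{\Delta h^2}.
\end{align*}
The vector $\psi$ ranges over a space of dimension $L+1$, so we can choose it with $\ip{U\psi}{\tilde HU\psi}\geq\theta_n$. Now \eqref{Wbound} gives the theorem.
\end{proof}

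\section*{Appendix A}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

Here we prove Theorem \ref{fine}. All implied constants depend only on $q$, and $n$ is large in terms of $q$. In particular we may assume $\rho\geq4\kappa_n+\gamma/2$.

\medskip\noindent\emph{Reduction to $\D_{L,n}$.}
Let $\mu_1\leq\dots\leq\mu_{h+1}$ be the eigenvalues of $PHP$ on $\D_{L,n}$. They are at most $E_n^+$, and $\lambda_{L,n}(k)\leq\mu_k$ by min-max. Put $P^\perp=1-P$. By Theorem \ref{states},
\[
\|P^\perp HP\|\leq2\kappa_n,\qquad P^\perp HP^\perp\geq(E_n^++\gamma/2)P^\perp .
\]
The off-diagonal blocks of $H$ are therefore bounded below by $-8\kappa_n^2\gamma^{-1}P-\frac\gamma2P^\perp$. This gives
\[
H\geq PHP-8\kappa_n^2\gamma^{-1}P+E_n^+P^\perp,
\]
and hence $\lambda_{L,n}(k)=\mu_k+O(q^{2n})$.

For $\beta=\alpha/2$ we have $\frac12\bar E_n-\beta=\kappa_nq^n$. Also $\kappa_n=\alpha q^n+O(q^{3n})$. So \eqref{split} yields
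\begin{equation}\label{reduce}
\lambda_{L,n}(k)=\alpha+\alpha q^n\nu_k'+O(q^{2n}),
\end{equation}
where $\nu_k'$ are the ordered eigenvalues of the compression of $-(a_0^*a_n+a_n^*a_0)$ to $\D_{L,n}$. It remains to show that $\nu_k'=\nu_k+O(nq^n)$.

\medskip\noindent\emph{The Gram matrix.}
Define $\xi_{r,r'}$ by
\[
(su+s'v)^g=\sum_{r,r'\geq0}s^r(s')^{r'}\xi_{r,r'}(g).
\]
The vectors $\xi_{r,r'}$ with $r+r'=h$ form a basis of $\D_{L,n}$. They satisfy $a_0\xi_{r,r'}=\xi_{r-1,r'}$ and $a_n\xi_{r,r'}=\xi_{r,r'-1}$, where a vector with a negative index is zero. Put $c_r=\prod_{i=1}^r(1-q^{2i})^{-1}$, so that $1\leq c_r\leq c_\infty<\infty$. We claim that, uniformly in $m\geq0$, the Gram matrix $\Gamma_m$ of the vectors with $r+r'=m$ satisfies
\begin{equation}\label{gram}
\big\|\Gamma_m-\operatorname{diag}(c_rc_{r'})\big\|=O(nq^n).
\end{equation}

The entries of $\Gamma_m$ are nonnegative. They are generated by
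\[
\sum_{g\in\N^{n+1}}(su+s'v)^g(\tilde su+\tilde s'v)^g=\prod_{j=0}^n\big(1-(su_j+s'v_j)(\tilde su_j+\tilde s'v_j)\big)^{-1}.
\]
Setting $\tilde s=\tilde s'=1$, we see that the sum of row $(r,r')$ is the coefficient of $s^r(s')^{r'}$ in
\[
\Lambda_1=\prod_{j=0}^n\big(1-(su_j+s'v_j)(u_j+v_j)\big)^{-1}.
\]
Dropping the terms containing $u_jv_j$, we see that the diagonal entry of that row is at least the same coefficient in
\[
\Lambda_2=\prod_{j=0}^n\big(1-su_j^2-s'v_j^2\big)^{-1}.
\]
We compare both with Euler's product
\[
\Lambda=\prod_{j\geq0}(1-sq^{2j})^{-1}(1-s'q^{2j})^{-1}=\sum_{r,r'}c_rc_{r'}\,s^r(s')^{r'} .
\]

All three products contain the factor $(1-s)^{-1}(1-s')^{-1}$. We estimate the other factors in the Banach algebra of power series with summable coefficients. We have $q^j-q^n\leq u_j\leq q^j$ and $0\leq v_j\leq q^{n-j}$. So for $1\leq j\leq n/2$, the $j$th factor of $\Lambda_1$ or $\Lambda_2$ is
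\[
(1-sq^{2j})^{-1}(1+O(q^n)).
\]
By symmetry, for $n/2<j<n$ it is $(1-s'q^{2(n-j)})^{-1}(1+O(q^n))$. The factors of $\Lambda$ not yet matched have product $1+O(q^n)$. Thus, after removal of the common factor, $\Lambda_1$ and $\Lambda_2$ differ from $\Lambda$ by $O(nq^n)$ in norm.

The common factor has all coefficients equal to one. Hence every coefficient of $\Lambda_1$ and of $\Lambda_2$ is $c_rc_{r'}+O(nq^n)$. So the diagonal entries of $\Gamma_m$ are $c_rc_{r'}+O(nq^n)$, and the off-diagonal row sums are $O(nq^n)$. The Schur test proves \eqref{gram}.

\medskip\noindent\emph{Conclusion.}
For $b\in\C^{h+1}$, let $\psi=\sum_{r=0}^hb_r(c_rc_{h-r})^{-1/2}\xi_{r,h-r}$. Note that
\[
\frac{c_{r-1}c_{h-r}}{\sqrt{c_rc_{h-r}\,c_{r-1}c_{h-r+1}}}=\sqrt{(1-q^{2r})(1-q^{2(h+1-r)})} .
\]
Applying \eqref{gram} with $m=h$ and with $m=h-1$, we find
\[
\|\psi\|^2=\big(1+O(nq^n)\big)|b|^2,\qquad -2\operatorname{Re}\ip{a_0\psi}{a_n\psi}=\ip b{Jb}+O(nq^n)|b|^2 .
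\]
Since $\|J\|\leq2$, the min-max principle gives $\nu_k'=\nu_k+O(nq^n)$. With \eqref{reduce}, this proves Theorem \ref{fine}.\hfill$\square$

\end{document}
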